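\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Mod}{\mathcal M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\wH}{\widetilde H}

\title[Orbit spaces of hyperspaces and moduli spaces of metrics]{Orbit spaces of hyperspaces and moduli spaces of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve a problem posed by West in 1976: for a compact connected Lie group $G$, the space $2^G/G$ of nonempty closed subsets of $G$ up to translation is a Hilbert cube if and only if $G$ is nonabelian. More generally, we decide whether $2^X/G$ is a Hilbert cube for every action of a compact Lie group on a Peano continuum $X$. The proof passes to the normalizer of a maximal torus, and detects the exceptional cases by a Molien-type average over the Weyl group. The same method shows that the moduli space of Riemannian metrics on a closed connected manifold of dimension at least two is a topological Hilbert manifold if and only if the manifold is not a torus.
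\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group acting on a Peano continuum $X$, by which we mean a compact, connected, locally connected metric space with more than one point. The \emph{hyperspace} $2^X$ consists of the nonempty closed subsets of $X$, with the Hausdorff metric. Curtis and Schori \cite{CS} proved that it is homeomorphic to the Hilbert cube $Q=[0,1]^{\N}$. This article decides when the orbit space $2^X/G$ is a Hilbert cube as well. The answer depends only on the action of a maximal torus of $G$.

The question goes back to West \cite{West76}, who asked whether $2^G/G$ is a Hilbert cube when a compact connected Lie group acts on itself by left translation; see also the problem lists \cite{West90,Pearl}. Toru\'nczyk and West \cite{TW} found that the answer is negative for the circle. In that case the complement of one point is an Eilenberg--MacLane space $K(\Q,2)$. Antonyan \cite{Ant03} proved that $2^X/G$ is always an absolute retract. Ageev \cite{Ageev} obtained equivariant versions of the Curtis--Schori theorem for actions whose free orbits are dense, and his work overlaps with the non-transitive case of Theorem~\ref{thm: Peano INTRO} below. As far as we know, the circle was the only nontrivial group for which West's question had been answered.

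Our method comes from the work of Ramras and Stafa \cite{RS} on commuting $n$-tuples in a compact connected Lie group $G$, with maximal torus $T$, normalizer $N$ and Weyl group $W=N/T$. Building on Baird \cite{Baird}, they replace the identity component of the space of commuting tuples by $G/T\times_W T^n$, and express its Poincar\'e series as the average
\begin{equation}\label{eqn: RS}
\frac{\prod_{i}(1-q^{2d_i})}{|W|}\sum_{w\in W}\frac{\det(1+qw)^n}{\det(1-q^2w)},
\end{equation}
where the $d_i$ are the degrees of $W$. We use two features of their calculation. The first is that one may pass from $G$ to $N$, because $G/N$ has the rational cohomology of a point. Together with Oliver's transfer, this will show that most points of our orbit spaces have contractible punctured neighborhoods. The second is that, in an average of this kind, only the term $w=1$ has a pole of maximal order at $q=1$. This will show that the remaining points have nonzero local homology.

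\subsection{Main results}

The first theorem answers West's question, and classifies the spaces $2^G/G$ up to homeomorphism.

\begin{thm}\label{thm: West INTRO}
Let $G$ be a compact connected Lie group, acting on itself by left translation. Then $2^G/G$ is a Hilbert cube if and only if $G$ is nonabelian. Tori of different ranks give spaces that are not homeomorphic.
\end{thm}

For general actions, tori again account for all the exceptions. We write $G^0$ for the identity component of $G$. Since the kernel of an action does not affect the orbit space, we may restrict to effective actions.

\begin{thm}\label{thm: Peano INTRO}
Let a compact Lie group $G$ act effectively on a Peano continuum $X$. Then $2^X/G$ is a Hilbert cube, unless $G^0$ is a torus that acts transitively on $X$. In the latter case $2^X/G$ fails to be a Hilbert cube manifold at exactly one point, the class of $X$ itself.
\end{thm}

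The same dichotomy appears in Riemannian geometry. For a closed manifold $M$, let $\Mod(M)$ be the quotient of the space of smooth Riemannian metrics on $M$, with the $C^\infty$ topology, by the group of all diffeomorphisms. This moduli space is also known as superspace. Using the slice theorem of Ebin \cite{Ebin}, Fischer \cite{Fischer} and Bourguignon \cite{Bour} stratified it according to isometry groups, and the metrics with symmetry are customarily regarded as its singular points. Topologically, very few of them are singular.

\begin{thm}\label{thm: metrics INTRO}
Let $M$ be a closed connected smooth manifold of dimension $n\geq 2$. A point $[g]\in\Mod(M)$ has a neighborhood homeomorphic to an open subset of the Hilbert space $\ell^2$ if and only if $(M,g)$ is not a flat torus $\R^n/\Lambda$. Hence $\Mod(M)$ is a Hilbert manifold if and only if $M$ is not diffeomorphic to a torus.
\end{thm}

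When the isometry group of $g$ is not transitive, this follows quickly from known results. The substance of the theorem lies at the homogeneous metrics. It implies, for example, that moduli spaces of metrics of positive scalar curvature are determined up to homeomorphism by their homotopy types (Corollary~\ref{cor: curvature}). For related results and questions in the Gromov--Hausdorff topology, see Belegradek \cite{Bel}.

\subsection{Structure of the paper}

Section~\ref{sec: orbit spaces} lists the results that we quote and carries out the passage from $G$ to $N$. Section~\ref{sec: Poincare} treats groups whose identity component is a torus, and contains our analogue of (\ref{eqn: RS}). Theorems~\ref{thm: West INTRO} and~\ref{thm: Peano INTRO} are proved in Section~\ref{sec: hyperspaces}, and Theorem~\ref{thm: metrics INTRO} in Section~\ref{sec: metrics}. Section~\ref{sec: examples} works out some examples.

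\section{Topology of orbit spaces}\label{sec: orbit spaces}

Throughout, $G$ is a compact Lie group, not necessarily connected, and all subgroups are closed. We fix a maximal torus $T\leq G^0$ with Lie algebra $\ft$, and put $N=N_G(T)$ and $W=N/T$. A \emph{$G$-module} is a finite-dimensional real orthogonal representation $V$, and $S(V)$ is its unit sphere. Contractible spaces are nonempty.

\subsection{Equivariant retracts}

A metrizable $G$-space $Y$ is a \emph{$G$-ANR} if every $G$-map to $Y$ from a closed invariant subset of a metrizable $G$-space $Z$ extends equivariantly over an invariant neighborhood. It is a \emph{$G$-AR} if every such map extends equivariantly over $Z$. For the trivial group these are the usual ANRs and ARs, and an ANR is an AR exactly when it is contractible. We use the following facts.

\begin{enumerate}
\item[(R1)] The orbit space of a $G$-ANR is an ANR, and that of a $G$-AR is an AR \cite{Ant88}.
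\item[(R2)] A $G$-ANR $Y$ has the $G$-homotopy type of a $G$-CW complex \cite{AE}. Hence $Y$ is $G$-contractible if $Y^H$ is contractible for all $H\leq G$.
\item[(R3)] Invariant open subsets and equivariant retracts of $G$-ANRs are $G$-ANRs. A $G$-ANR is an $H$-ANR for each $H\leq G$, as one sees by replacing an $H$-space $Z$ by $G\times_HZ$.
\item[(R4)] If $K$ is a $G$-CW complex and $Y^H$ is contractible for every isotropy group $H$ of $K$, then there is a $G$-map $K\to Y$, unique up to $G$-homotopy. This follows by induction over the cells. The spheres $S(V)$ are finite $G$-CW complexes \cite{Illman}.
\end{enumerate}

\subsection{Infinite-dimensional manifolds}

A \emph{$Q$-manifold}, or Hilbert cube manifold, is a separable metrizable space locally homeomorphic to open subsets of $Q$. \emph{Hilbert manifolds} are defined in the same way, with $\ell^2$ in place of $Q$.

\begin{enumerate}
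\item[(M1)] A locally compact separable ANR $Z$ is a $Q$-manifold if, for every $k$, any two maps $[0,1]^k\to Z$ can be uniformly approximated by maps with disjoint images. A compact AR with this property is homeomorphic to $Q$ \cite{Tor80}.
\item[(M2)] A completely metrizable separable ANR $Z$ is a Hilbert manifold if and only if it has the following property. For every open cover $\mathcal U$ of $Z$, each map $\N\times Q\to Z$ is $\mathcal U$-close to a map sending the sets $\{k\}\times Q$ to a discrete family in $Z$ \cite{Tor81}.
\item[(M3)] Every infinite-dimensional separable Fr\'echet space is homeomorphic to $\ell^2$ (Anderson--Kadec, see \cite{BP}). The product of $\ell^2$ with a completely metrizable separable AR is homeomorphic to $\ell^2$ \cite{Tor74}.
\item[(M4)] Homotopy equivalent Hilbert manifolds are homeomorphic \cite{Hen}.
\item[(M5)] If $U$ is open in $Q$ or in $\ell^2$ and $x\in U$, then the inclusion $U\setminus\{x\}\to U$ is a homotopy equivalence (see \cite{BP}). In particular, all local homology groups of $Q$-manifolds and of Hilbert manifolds vanish.
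\end{enumerate}

\subsection{The normalizer of a maximal torus}

The maximal tori of $G^0$ are conjugate, so $N$ meets every component of $G$. Hence $G/N$ is the quotient of the flag manifold $G^0/T$ by the Weyl group of $G^0$. The rational cohomology of the flag manifold is the regular representation of that group. So $G/N$ is rationally acyclic, which is the case $n=0$ of (\ref{eqn: RS}). In particular
\begin{equation}\label{eqn: Euler}
\chi(G/N)=1.
\end{equation}
The following theorem turns this into a statement with arbitrary coefficients.

\begin{thm}[Oliver \cite{Oliver82}, Lewis--May--McClure \cite{LMM}]\label{thm: transfer}
Let $Y$ be a $G$-CW complex, let $H\leq G$, and let $\pi\colon Y/H\to Y/G$ be the projection. For every abelian group $A$ there are homomorphisms $\tau\colon H^k(Y/H;A)\to H^k(Y/G;A)$ such that $\tau\circ\pi^*$ is multiplication by $\chi(G/H)$.
\end{thm}

The proof of the next proposition follows the last step in the proof of the Conner conjecture \cite{Oliver76,LMM}. Its use to us is that $Y$ need not have any $G$-fixed points.

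\begin{prop}\label{prop: reduction}
Let $Y$ be a $G$-ANR such that $Y^H$ is contractible for every $H\leq N$. Then $Y/G$ is an AR.
\end{prop}

\begin{proof}
By (R2) and (R3), $Y$ is $N$-contractible. Thus $Y/N$ is contractible and $Y/G$ is path connected. By (R2), Theorem~\ref{thm: transfer} applies to $Y$, and (\ref{eqn: Euler}) gives $H^k(Y/G;A)=0$ for all $k>0$ and all $A$. Hence $Y/G$ has the integral homology of a point.

Paths in $Y/G$ lift to $Y$ \cite[II.6.2]{Bredon}. A loop in $Y/G$ therefore lifts to a path from a point $y$ to a point $gy$. Write $g=g_0n$ with $g_0\in G^0$ and $n\in N$, and continue the path inside the orbit $Gy$ until it reaches $ny$. The resulting path projects to a loop in $Y/N$, whose image in $Y/G$ is homotopic to the given loop. So $Y/G$ is simply connected. By (R1) it is an ANR, and hence it is contractible.
\end{proof}

We will be able to apply this proposition whenever $N$ does not act transitively on a certain connected space. The remaining actions are easily described.

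\begin{lem}\label{lem: transitive}
Let $G$ act effectively on a connected Hausdorff space $X$. Suppose that some subgroup with abelian identity component acts transitively. Then $G^0=T$, this torus acts simply transitively, and $W=G/T$ acts faithfully on $\ft$. A subgroup of $G$ is transitive if and only if it contains $T$.
\end{lem}

\begin{proof}
If a subgroup $H$ is transitive, then $H^0$ has finitely many orbits, all closed, so $H^0$ is transitive. The hypothesis therefore implies that some maximal torus is transitive, and then all of them are. An effective transitive action of an abelian group is free. The maximal tori cover $G^0$, so $G^0$ acts freely, and hence $G^0=T$. No proper subgroup of $T$ is transitive, which proves the last assertion.

Finally, $G=T\rtimes G_x$ for any $x\in X$. An element of $G_x$ that acts trivially on $\ft$ commutes with $T$. It then fixes $Tx=X$ pointwise, and so it is the identity.
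\end{proof}

\section{Poincar\'e series of $V/G$}\label{sec: Poincare}

In this section $G^0=T$ is a torus of rank $r$, so that $N=G$ and $W=G/T$. From now on, homology and cohomology have rational coefficients. For a $G$-module $V$, the space $V/G$ is the open cone on the finite complex $S(V)/G$. Its compactly supported cohomology therefore satisfies
\begin{equation}\label{eqn: cone}
H^j_c(V/G)\cong\wH^{j-1}(S(V)/G),
\end{equation}
naturally for inclusions of modules.

\subsection{Linear actions of tori}

For a nontrivial character $\chi$ of $T$, let $\C_\chi$ be the corresponding module and let $T_\chi$ be the identity component of $\ker\chi$. Every $T$-module $V$ is a direct sum of $V^T$ and modules $\C_\chi$. Hughes and Swartz \cite{HS} computed the homology of $S(V)/T$ in terms of a Tutte polynomial. We need the deletion--contraction sequence behind such a formula, and include a proof.

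\begin{lem}\label{lem: torus}
Let $V$ be a $T$-module with finite kernel.
\begin{enumerate}
\item $H^j_c(V/T)=0$ unless $j\equiv\dim V-r \pmod 2$.
\item If $\dim V$ is even and positive, then $H^j_c(V/T)=0$ for $j\leq r+1$.
\item For every nontrivial character $\chi$ there are short exact sequences
\[
0\to H^{j-1}_c(V/T_\chi)\to H^j_c((V\oplus\C_\chi)/T)\to H^j_c(V/T)\to 0,
\]
in which the second map is restriction.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $V/T$ in $(V\oplus\C_\chi)/T$ is homeomorphic to $(0,\infty)\times V/\ker\chi$. The finite group $\ker\chi/T_\chi$ lies in the connected group $T/T_\chi$, so it acts trivially on $H^*_c(V/T_\chi)$. We obtain a long exact sequence
\begin{equation}\label{eqn: LES}
H^{j-1}_c(V/T_\chi)\to H^j_c((V\oplus\C_\chi)/T)\to H^j_c(V/T)\to H^{j}_c(V/T_\chi).
\end{equation}
Here $T_\chi$ has rank $r-1$ and acts on $V$ with finite kernel.

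We prove (1) and (2) for all tori at once, by induction on $\dim V$. There are at least $r$ summands $\C_\chi$ in $V$. If there are exactly $r$, their characters are linearly independent and $V/T\cong V^T\times[0,\infty)^r$. The compactly supported cohomology of this space vanishes if $r>0$, and is concentrated in degree $\dim V$ if $r=0$. Both claims hold in this case.

If there are more than $r$ summands, then $r\geq1$ and we can write $V=V_1\oplus\C_\chi$, where $V_1$ has finite kernel. In particular $V_1\neq0$. In the sequence (\ref{eqn: LES}) for $V_1$, the group $H^j_c(V/T)$ lies between $H^{j-1}_c(V_1/T_\chi)$ and $H^j_c(V_1/T)$. By induction both vanish unless $j\equiv\dim V-r$. If $\dim V$ is even, both also vanish for $j\leq r+1$. This proves (1) and (2).

By (1), the groups $H^j_c(V/T)$ and $H^j_c(V/T_\chi)$ are never both nonzero. So the connecting maps in (\ref{eqn: LES}) vanish, which is (3).
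\end{proof}

The lemma implies that the homology of $S(V)/T$ survives under any equivariant map that does not change the fixed set.

\begin{prop}\label{prop: injective}
Let $r\geq1$, let $V$ be a $T$-module with finite kernel, and let $Y$ be a metrizable $T$-space. Suppose that a $T$-map $\phi\colon S(V)\to Y$ restricts to a bijection $S(V)^T\to Y^T$, where both sets may be empty. Then
\[
\phi_*\colon\wH_*(S(V)/T)\to\wH_*(Y/T)
\]
is injective.
\end{prop}

\begin{proof}
A class $z$ in the kernel already dies in $K/T$, for some compact invariant set $K\subset Y$ containing $\phi(S(V))$. The map $\phi$ is a homeomorphism from $S(V^T)$ onto $Y^T\subset K$. Tietze's theorem, applied to $K/T$, gives an invariant map $a\colon K\to V^T$ with $a\phi(v)=v$ for $v\in S(V^T)$.

The compact set $a^{-1}(0)$ contains no fixed points. For each $y$ in this set, choose a nontrivial character $\chi$ that is trivial on $T_y$. The map $ty\mapsto\chi(t)$ extends to a $T$-map $K\to\C_\chi$, by Tietze's theorem and averaging. Finitely many of these maps combine to a $T$-map $b\colon K\to V'$, where $(V')^T=0$ and $b$ has no zeros on $a^{-1}(0)$. Thus $(a,b)$ maps $K$ to $(V\oplus V')\setminus0$.

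For $v\in S(V)$ and $s\in[0,1]$, put
\[
h_s(v)=\big((1-s)v+s\,a\phi(v),\ s\,b\phi(v)\big).
\]
This is nonzero for $s=0$ and $s=1$. Suppose that its first coordinate vanishes for some $0<s<1$. Then $v$ is a multiple of $a\phi(v)$, so $v\in V^T$. But then $a\phi(v)=v$ and the first coordinate equals $v$, a contradiction. Hence $h$ is a $T$-homotopy in $(V\oplus V')\setminus0$ from the inclusion to $(a,b)\circ\phi$.

It follows that $z$ dies in $S(V\oplus V')/T$. By Lemma~\ref{lem: torus}(3) and (\ref{eqn: cone}), the inclusion $S(V)/T\to S(V\oplus V')/T$ is surjective on reduced cohomology, and so injective on reduced homology. Therefore $z=0$.
\end{proof}

\subsection{Averaging over the Weyl group}

Assume that $r\geq1$, and let $V$ be a $G$-module. We define
\[
c(V)=\min\{\dim V-\dim V^C : C\leq T\text{ a circle}\}.
\]
This number is positive exactly when $T$ acts on $V$ with finite kernel. Let $\sigma_V\colon W\to\{\pm1\}$ be the character induced by $g\mapsto\det(g|V)\det(g|\ft)$. Read from the top degree down, the Poincar\'e series of $V/G$ begins with an average of the same kind as (\ref{eqn: RS}).

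\begin{prop}\label{prop: Molien}
Let $c=c(V)\geq r+2$ and $d=\dim V-r$. Then
\begin{equation}\label{eqn: Molien}
\sum_{j\geq0}\dim H^{d-j}_c(V/G)\,q^j\equiv\frac1{|W|}\sum_{w\in W}\frac{\sigma_V(w)}{\det(1-q^2w)}\pmod{q^{c-r-1}},
\end{equation}
where the determinants are taken on $\ft$.
\end{prop}

\begin{proof}
Fix $j\leq c-r-2$. Let $\Sigma$ be the union of the subspaces $V^C$, over all circles $C\leq T$, and put $\Omega=V\setminus\Sigma$. Each $V^C$ is a sum of isotypic components for $T$, so $\Sigma$ is a finite union of subspaces of codimension at least $c$. Since
\[
\dim\Sigma/T\leq\dim V-c<d-j-1,
\]
we have $H^{d-j}_c(V/T)\cong H^{d-j}_c(\Omega/T)$.

The torus acts on $\Omega$ with finite stabilizers. Hence $\Omega/T$ is an orbifold of dimension $d$, which is oriented by orientations of $V$ and $\ft$. An element $w\in W$ multiplies the orientation by $\sigma_V(w)$. Poincar\'e duality, and the finiteness of the stabilizers, give
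\[
H^{d-j}_c(\Omega/T)\cong H_j(\Omega/T)\otimes\sigma_V\cong H_j(EG\times_T\Omega)\otimes\sigma_V.
\]
By general position $\Omega$ is $(c-2)$-connected, so $H_j(EG\times_T\Omega)\cong H_j(BT)$. All of these isomorphisms are $W$-equivariant. Taking invariants, we find
\[
H^{d-j}_c(V/G)\cong[H_j(BT)\otimes\sigma_V]^W.
\]
The odd homology of $BT$ vanishes, and $H_{2k}(BT)\otimes\R\cong\operatorname{Sym}^k\ft$. So the graded trace of $w$ on $H_*(BT)$ is $1/\det(1-q^2w)$. Averaging traces over $W$, as in Molien's theorem, gives (\ref{eqn: Molien}).
\end{proof}

The next theorem is the source of all the negative results in this paper.

\begin{thm}\label{thm: nonvanishing}
Suppose that $G^0=T$ has rank $r\geq1$ and that $W$ acts faithfully on $\ft$. There is a number $c_0$, depending only on $G$, with the following property. Let $V$ be a $G$-module with $c(V)\geq c_0$, and let $Y$ be a $G$-ANR. If some $G$-map $S(V)\to Y$ is bijective on $T$-fixed points, then $\wH_*(Y/G)\neq0$.
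\end{thm}

\begin{proof}
Let $\sigma\colon W\to\{\pm1\}$ be any character, and consider the series
\[
\sum_{w\in W}\frac{\sigma(w)}{\det(1-q^2w)}.
\]
We examine it at $q=1$, as in \cite[Section 5]{RS}. The term indexed by $w$ has a pole of order $\dim\ft^w$. This order is $r$ for $w=1$, and is smaller otherwise because the action is faithful. So the series is not zero. There are finitely many $\sigma$, and we choose $c_0\geq r+2$ so that none of these series is divisible by $q^{c_0-r-1}$.

If $c(V)\geq c_0$, then Proposition~\ref{prop: Molien} and (\ref{eqn: cone}) give
\[
\wH_*(S(V)/T)^W\cong\wH_*(S(V)/G)\neq0.
\]
By Proposition~\ref{prop: injective}, this group embeds in $\wH_*(Y/T)^W$. By (R2), $Y/T$ has the $W$-homotopy type of a $W$-CW complex, so $\wH_*(Y/T)^W\cong\wH_*(Y/G)$.
\end{proof}

\section{Topology of $2^X/G$}\label{sec: hyperspaces}

Let $G$ again be any compact Lie group, acting effectively on a Peano continuum $X$. We fix an invariant metric $\rho$ on $X$, and use the same letter for the Hausdorff metric on $2^X$ and for the quotient metric on $2^X/G$. The set $X$, viewed as a point of either space, is denoted by $*$. We put
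\[
Y=2^X\setminus\{*\}.
\]

The space $2^X$ is a $G$-AR \cite{Ant03}. Indeed, it is an AR by the Curtis--Schori theorem, and if $f$ is any extension of a partially defined $G$-map, then $z\mapsto\bigcup_{g\in G}g^{-1}f(gz)$ is an equivariant extension. So $2^X/G$ is a compact AR, and $Y$ is a $G$-ANR.

For $H\leq G$, the projection $X\to X/H$ induces a continuous bijection of compact spaces $(2^X)^H\to2^{X/H}$. If $H$ is not transitive, then $X/H$ is a Peano continuum. The Curtis--Schori theorem and (M5) now give
\begin{equation}\label{eqn: fixed sets}
(2^X)^H\cong Q\ \text{ and }\ Y^H\text{ is contractible, if $H$ is not transitive.}
\end{equation}

We also need an equivariant way to thicken sets. By a theorem of Bing and Moise \cite{Bing,Moise}, $X$ has a geodesic metric of diameter one, which need not be invariant. Let $D_t(A)$ be the closed $t$-neighborhood of $A$ in this metric, and define
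\[
F_t(A)=\bigcup_{g\in G}g^{-1}D_t(gA),\qquad 0\leq t\leq1.
\]
This is a $G$-homotopy of $2^X$, with $F_0(A)=A\subset F_t(A)$ and $F_1(A)=X$. For $t>0$, each set $D_t(gA)$ is the closure of its interior, and hence so is $F_t(A)$.

\subsection{The complement of the point $*$}

As is usual in applications of (M1), including the equivariant ones in \cite{Ant03}, we approximate the identity by two maps with disjoint images. The first map thickens a set. The second also adds some nowhere dense pieces near it.

\begin{prop}\label{prop: disjoint}
Let $K\subset Y$ be compact and invariant, and let $\eta>0$. There are $G$-maps $f_1,f_2\colon K\to2^X$, within $\eta$ of the inclusion, whose images are disjoint. Consequently $Y/G$ is a $Q$-manifold.
\end{prop}

\begin{proof}
Choose $\eps>0$ such that $4\eps<\eta$ and $\rho(A,*)\geq3\eps$ for all $A\in K$. Choose $t>0$ with $\rho(F_t(A),A)\leq\eps$ for all $A\in2^X$. Since $F_t(A)\supset D_t(A)$, there is $\delta\in(0,\eps]$, independent of $A$, such that $F_t(A)$ contains every point whose $\rho$-distance from $A$ is less than $\delta$. Put $f_1=F_t|_K$.

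By the slice theorem \cite[II.5.4]{Bredon}, each orbit in $K$ is an equivariant retract of an invariant neighborhood. So $K$ has a finite cover by invariant open sets $O_i$, with points $B_i\in O_i$ and equivariant retractions $r_i\colon O_i\to G\cdot B_i$ such that $\rho(A,r_i(A))<\delta$ for all $A\in O_i$. Let $H_i$ be the stabilizer of $B_i$. Choose invariant continuous functions $\lambda_i\colon K\to[0,1]$, with support in $O_i$, such that $\max_i\lambda_i=1$ everywhere.

The space $X$ is path connected and contains a point at distance at least $3\eps$ from $B_i$. Hence there is a path $\gamma_i\colon[0,1]\to X$ that starts in $B_i$, stays within $3\eps$ of $B_i$, and ends at distance exactly $3\eps$ from $B_i$. For $A\in O_i$ with $r_i(A)=gB_i$, put
\[
P_i(A)=gH_i\,\gamma_i(\lambda_i(A)).
\]
This depends only on the coset $gH_i$, and defines a continuous $G$-map $P_i\colon O_i\to2^X$. If $\lambda_i(A)=0$, then $P_i(A)\subset gB_i\subset F_t(A)$. So the map $A\mapsto F_t(A)\cup P_i(A)$ agrees with $F_t$ off the support of $\lambda_i$, and extends continuously to $K$ by $F_t$. Taking the union over $i$, we obtain a continuous $G$-map
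\[
f_2(A)=F_t(A)\cup\bigcup_{i\,:\,A\in O_i}P_i(A).
\]
The set $f_2(A)$ contains $A$ and lies within $3\eps+\delta\leq4\eps$ of $A$. Thus both maps are within $\eta$ of the inclusion.

We claim that $f_2(A)$ is never the closure of its interior. The group $H_i$ preserves the proper subset $B_i$, so it is not transitive. An orbit with an interior point is open and closed, and $X$ is connected. Hence the orbits of $H_i$, and with them the sets $P_i(A)$, are nowhere dense. Now choose $i$ with $\lambda_i(A)=1$. The points of $P_i(A)$ have distance at least $3\eps-\delta>\eps$ from $A$, so they lie outside $F_t(A)$. Therefore $f_2(A)\setminus F_t(A)$ is nonempty, relatively open in $f_2(A)$, and nowhere dense in $X$. This proves the claim, and shows that $f_1$ and $f_2$ have disjoint images.

For the last assertion, consider two maps $[0,1]^k\to Y/G$. Let $K\subset Y$ be the preimage of the union of their images, and take $\eta$ smaller than the distance from $K$ to $*$. Composing the two maps with those induced by $f_1$ and $f_2$ gives approximations in $Y/G$ with disjoint images. Since $Y/G$ is a locally compact ANR, (M1) applies.
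\end{proof}

\subsection{The point $*$}

By Lemma~\ref{lem: transitive}, the group $N$ is transitive on $X$ exactly when $G^0$ is a torus acting transitively. So Theorem~\ref{thm: Peano INTRO} follows from Proposition~\ref{prop: disjoint} and the next result.

\begin{thm}\label{thm: Peano}
If $N$ is not transitive on $X$, then $2^X/G$ is a Hilbert cube. If $N$ is transitive, then the local homology of $2^X/G$ at $*$ is nonzero.
\end{thm}

\begin{proof}
Suppose that $N$ is not transitive. Given $\eps>0$, let
\[
U=\{A\in2^X:\rho(A,*)<\eps\}.
\]
Enlarging a set does not increase its distance to $*$, so the homotopy $F_t$ contracts $U$ equivariantly within itself. For each $H\leq N$, it follows from (\ref{eqn: fixed sets}) that $U^H$ is a contractible open subset of a Hilbert cube. By (M5), $(U\setminus\{*\})^H$ is contractible. Proposition~\ref{prop: reduction} shows that $(U\setminus\{*\})/G$ is an AR.

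The inclusion of the set $\{x\in2^X/G:\rho(x,*)=\eps/2\}$ into this AR therefore extends over the closed ball of radius $\eps/2$ about $*$. Extending by the identity outside the ball, we get a map $\kappa\colon2^X/G\to Y/G$ that moves points by less than $2\eps$. Apply Proposition~\ref{prop: disjoint}, with $\eta=\eps$, to the preimage in $Y$ of the compact image of $\kappa$. Composing with $\kappa$ gives two self-maps of $2^X/G$, within $3\eps$ of the identity, whose images are disjoint. Since $2^X/G$ is a compact AR, it is a Hilbert cube by (M1).

Now suppose that $N$ is transitive. By Lemma~\ref{lem: transitive}, $G$ satisfies the hypotheses of Theorem~\ref{thm: nonvanishing}. Take a faithful $G$-module, and let $V_0$ be the orthogonal complement of its $T$-fixed subspace. This is a $G$-module on which $T$ acts faithfully, with $V_0^T=0$. The module $V=V_0^{\oplus m}$ satisfies $c(V)\geq2m$, which is at least $c_0$ for large $m$.

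No isotropy group of $S(V)$ contains $T$, so none of them is transitive on $X$. By (\ref{eqn: fixed sets}) and (R4), there is a $G$-map $S(V)\to Y$. Neither space has $T$-fixed points, so Theorem~\ref{thm: nonvanishing} gives $\wH_*(Y/G)\neq0$. As $2^X/G$ is contractible, its local homology
\[
H_{*+1}(2^X/G,\,Y/G)\cong\wH_*(Y/G)
\]
is nonzero.
\end{proof}

When a torus acts on itself, the local homology at $*$ also determines the rank.

\begin{prop}\label{prop: rank}
Let $G=X=T$ be a torus of rank $r\geq1$. Then $\wH_j(Y/T)=0$ for $j\leq r$, and $\wH_{r+1}(Y/T)\neq0$.
\end{prop}

\begin{proof}
By (R2), any class in $\wH_j(Y/T)$ comes from $\wH_j(K/T)$ under a $T$-map $\iota\colon K\to Y$, where $K$ is a finite $T$-CW complex. Since $Y^T$ is empty, so is $K^T$. As in the proof of Proposition~\ref{prop: injective}, there is a $T$-map $b\colon K\to S(V')$ with $(V')^T=0$. After enlarging $V'$, we may assume that its kernel is finite. By (\ref{eqn: fixed sets}) and (R4), there is a $T$-map $\phi\colon S(V')\to Y$, and $\phi b$ is $T$-homotopic to $\iota$. Hence the class comes from $\wH_j(S(V')/T)$. This group vanishes for $j\leq r$, by Lemma~\ref{lem: torus}(2) and (\ref{eqn: cone}).

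For the second claim, identify $T$ with
\[
T(r)=\{(z_0,\dots,z_r)\in(S^1)^{r+1}:z_0\cdots z_r=1\},
\]
acting coordinatewise on $\C^{r+1}$. Apply Lemma~\ref{lem: torus}(3) with $\chi$ the last coordinate, so that $T_\chi=T(r-1)$. The space $\C^r/T(r)=[0,\infty)^r$ has no compactly supported cohomology. We obtain
\[
H^{r+2}_c(\C^{r+1}/T(r))\cong H^{r+1}_c(\C^r/T(r-1))\cong\dots\cong H^2_c(\C)=\Q.
\]
Thus $\wH_{r+1}(S(\C^{r+1})/T)\neq0$. The sphere has no fixed points, so (R4) gives a $T$-map $S(\C^{r+1})\to Y$. Proposition~\ref{prop: injective} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: West INTRO}]
For the trivial group, $2^G/G$ is a point. Otherwise $G$ is a Peano continuum, and the first statement is the case $X=G$ of Theorem~\ref{thm: Peano INTRO}. Let $T$ and $T'$ be nontrivial tori. A homeomorphism $2^T/T\to2^{T'}/T'$ preserves $*$, since this is the only point at which either space is not a $Q$-manifold. By Proposition~\ref{prop: rank}, the two ranks agree.
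\end{proof}

\section{Moduli spaces of Riemannian metrics}\label{sec: metrics}

\subsection{Linear actions on Fr\'echet spaces}

By a \emph{Fr\'echet $G$-module} we mean a separable real Fr\'echet space $E$ that admits a continuous norm, with a continuous linear action of $G$. Replacing a continuous norm by $\sup_{g\in G}\|gv\|$ makes it invariant. So the closed unit balls of invariant continuous norms form a neighborhood basis at $0$.

By Dugundji's extension theorem and averaging, $E$ is a $G$-AR. It has a complete invariant metric, which induces a complete metric on $E/G$. Thus $E/G$ is a completely metrizable separable AR.

\begin{thm}\label{thm: linear}
Let $E$ be a Fr\'echet $G$-module. Suppose that $E^H$ is infinite-dimensional for every subgroup $H\leq G$ with abelian identity component. Then $E/G$ is homeomorphic to $\ell^2$.
\end{thm}

\begin{proof}
Descending chains of subgroups of $G$ are finite, so we may assume the theorem for all proper subgroups. Averaging gives a splitting $E=E^G\oplus E'$, and
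\[
E/G\cong E^G\times(E'/G).
\]
By (M3), it suffices to show that one of the two factors is homeomorphic to $\ell^2$. If $E^G$ is infinite-dimensional, we are done. Otherwise $E'$ has finite codimension and inherits the hypothesis. We may therefore assume that $E^G=0$. Put $Z=E/G$, and let $*\in Z$ be the image of $0$.

We first show that $Z\setminus\{*\}$ is a Hilbert manifold. Let $v\neq0$, and choose a continuous functional $\lambda$ with $\lambda(v)\neq0$. By the Peter--Weyl theorem, there is a real representative function $u$ on $G$ such that the functional $x\mapsto\int_Gu(g)\lambda(gx)\,dg$ does not vanish at $v$. The translates of this functional span a finite-dimensional space. Evaluating them gives a continuous equivariant surjection $p\colon E\to V$ onto a finite-dimensional module, with $p(v)\neq0$. Averaging a linear section of $p$, we get $E\cong V\oplus\ker p$. In particular $V^G=0$, so the stabilizer $L$ of $p(v)$ is a proper subgroup.

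The orbit of $p(v)$ has a tubular neighborhood $G\times_LV_0$ in $V$, where $V_0$ is an $L$-module. Its preimage in $E$ is $G\times_L(V_0\oplus\ker p)$. Hence the image of $v$ has an open neighborhood in $Z$ homeomorphic to $(V_0\oplus\ker p)/L$. As $\ker p$ has finite codimension in $E$, the $L$-module $V_0\oplus\ker p$ satisfies the hypothesis of the theorem. By induction, this neighborhood is homeomorphic to $\ell^2$.

We now verify (M2) for $Z$. Let $\mathcal U$ be an open cover of $Z$, with an open star refinement $\mathcal V$. Choose an invariant continuous norm whose closed unit ball $B$ has image $B/G$ inside a member of $\mathcal V$. We view the norm also as a function on $Z$. Its unit sphere $S$ is an equivariant deformation retract of $E\setminus0$, and so is a $G$-ANR. For $H\leq N$ the space $E^H$ is infinite-dimensional, so $S^H\simeq E^H\setminus0$ is contractible by (M3) and (M5). By Proposition~\ref{prop: reduction}, $S/G$ is an AR. Hence there is a retraction $B/G\to S/G$. Extended by the identity, it gives a map $\kappa\colon Z\to Z$ that is $\mathcal V$-close to the identity and takes values of norm at least $1$.

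Let $f\colon\N\times Q\to Z$ be given, and apply (M2) to $\kappa f$ in the Hilbert manifold $Z\setminus\{*\}$. Using a sufficiently fine cover, we obtain a map $f'$ that is $\mathcal V$-close to $\kappa f$, takes values of norm greater than $1/2$, and sends the sets $\{k\}\times Q$ to a discrete family in $Z\setminus\{*\}$. This family misses a neighborhood of $*$, so it is discrete in $Z$. Moreover $f'$ is $\mathcal U$-close to $f$. Thus $Z$ is a contractible Hilbert manifold, and $Z\cong\ell^2$ by (M4).
\end{proof}

\subsection{The spaces $\Mod(M)$}

Let $(M,g)$ be a closed connected Riemannian manifold, and let $G$ be its isometry group, a compact Lie group. The smooth divergence-free symmetric $2$-tensors on $M$ form a Fr\'echet $G$-module $E$. We use two classical facts.

\begin{enumerate}
\item[(E1)] The space of smooth symmetric $2$-tensors is the $G$-invariant direct sum of $E$ and the space of Lie derivatives $\mathcal L_\xi g$ along smooth vector fields $\xi$ \cite{BE}.
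\item[(E2)] There are an invariant open neighborhood $U$ of $0$ in $E$, and a homeomorphism from $U/G$ onto an open neighborhood of $[g]$ in $\Mod(M)$ that sends the image of $0$ to $[g]$. This is the slice theorem of Ebin \cite{Ebin}; see also \cite{Bour,DR} for the $C^\infty$ topology.
\end{enumerate}

In view of (M5), the following result implies Theorem~\ref{thm: metrics INTRO}.

\begin{thm}\label{thm: metrics}
Let $n=\dim M\geq2$. If $(M,g)$ is not a flat torus, then $[g]$ has a neighborhood in $\Mod(M)$ homeomorphic to an open subset of $\ell^2$. If $(M,g)$ is a flat torus, then the local homology of $\Mod(M)$ at $[g]$ is nonzero.
\end{thm}

\begin{proof}
Suppose that $(M,g)$ is not a flat torus, and let $H\leq G$ have abelian identity component. If $H$ were transitive, then by Lemma~\ref{lem: transitive} a torus would act simply transitively by isometries, and $(M,g)$ would be a flat torus. So $M/H$ is connected and has more than one point, and is therefore infinite. It follows that there are arbitrarily many nonzero $H$-invariant smooth functions with disjoint supports. Thus $C^\infty(M)^H$ is infinite-dimensional.

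Consider the equivariant linear map $C^\infty(M)\to E$ that sends $u$ to the $E$-component of $ug$ in (E1). If $u$ lies in its kernel, then $ug=\mathcal L_\xi g$, so $\xi$ is a conformal Killing field. For $n\geq2$ the conformal Killing operator has injective principal symbol, so these fields form a finite-dimensional space. Hence the kernel is finite-dimensional, and $E^H$ is infinite-dimensional. Theorem~\ref{thm: linear} gives $E/G\cong\ell^2$, and (E2) proves the first statement.

Now let $(M,g)=\R^n/\Lambda$. Then $G^0=T$ is the group of translations, and $W$ acts faithfully on $\ft=\R^n$. The space $E^T$ consists of the constant tensors. For a nonzero vector $\mu$ in the dual lattice $\Lambda^*$, the $\mu$-weight space of $E\otimes\C$ consists of the tensors $e^{2\pi i\langle\mu,x\rangle}h$, where $h$ is a constant symmetric matrix with $h\mu=0$. Its dimension is $n(n-1)/2\geq1$.

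Let $V_R\subset E$ be the space of tensors whose Fourier coefficients vanish for $|\mu|>R$. This is a finite-dimensional $G$-module containing $E^T$. Fix a basis $\mu_1,\dots,\mu_n$ of $\Lambda^*$. On any circle in $T$, some $\mu_i$ is nontrivial, and then so are its positive multiples. Hence $c(V_R)\geq2m$ whenever $R\geq m\max_i|\mu_i|$. We choose $R$ with $c(V_R)\geq c_0$.

Let $S$ be the unit sphere of $E$ for the $L^2$ norm, which is a $G$-ANR. The inclusion $S(V_R)\to S$ is bijective on $T$-fixed points, so $\wH_*(S/G)\neq0$ by Theorem~\ref{thm: nonvanishing}. The space $E/G$ is contractible, and $(E\setminus0)/G\simeq S/G$. Therefore $E/G$ has nonzero local homology at the image of $0$. By (E2) and excision, so does $\Mod(M)$ at $[g]$.
\end{proof}

\begin{cor}\label{cor: curvature}
On a closed connected manifold of dimension at least two, the moduli space of metrics of positive scalar curvature is empty or a Hilbert manifold. The same holds for positive Ricci curvature, and for positive or negative sectional curvature. Two such moduli spaces are homeomorphic if and only if they are homotopy equivalent.
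\end{cor}

\begin{proof}
Each of these spaces is an open subset of $\Mod(M)$ that contains no flat metric. Apply Theorem~\ref{thm: metrics} and (M4).
\end{proof}

\section{Examples of orbit spaces}\label{sec: examples}

We first evaluate formula (\ref{eqn: Molien}) in two cases, and then identify some particular orbit spaces.

\begin{ex}[$G=O(2)$]
Let $G$ act on $X=S^1$ in the usual way, and let $V=(\R^2)^{\oplus m}$ with $m\geq3$ odd. Then $r=1$, $c(V)=2m$, $d=2m-1$, and $\sigma_V$ is trivial. The right side of (\ref{eqn: Molien}) is
\[
\frac12\left(\frac1{1-q^2}+\frac1{1+q^2}\right)=\frac1{1-q^4}.
\]
So $\wH_j(S(V)/G)$ is nonzero for $j=4,8,\dots,2m-2$. This agrees with the description of $S(V)/G$ as $\C P^{m-1}$ modulo complex conjugation. By Proposition~\ref{prop: injective}, the complement of $*$ in $2^{S^1}/O(2)$ has nonzero rational homology in every positive degree divisible by four. That it is not contractible also follows from Antonyan's results \cite{Ant00,Ant03}.
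\end{ex}

\begin{ex}[$G=T\rtimes W$]
Let $T$ and $W$ be the maximal torus and Weyl group of a nontrivial compact connected Lie group, and let $d_1,\dots,d_r$ be the degrees of $W$. For $\sigma_V=1$ and for $\sigma_V=\det$, the right side of (\ref{eqn: Molien}) counts invariant and anti-invariant polynomials on $\ft$. It equals
\[
\prod_{i=1}^r\frac1{1-q^{2d_i}}\qquad\text{and}\qquad\prod_{i=1}^r\frac{q^{2d_i-2}}{1-q^{2d_i}},
\]
respectively. These series measure the failure of $2^T/(T\rtimes W)$ to be a Hilbert cube. In contrast, $2^T/H$ is a Hilbert cube for every subgroup $H\leq T\rtimes W$ that does not contain $T$.
\end{ex}

\begin{ex}[$E=L^2(G)$]
Let $G$ be compact, connected and nontrivial, acting by translation on the real Hilbert space $L^2(G)$. If $G$ is nonabelian, a subgroup $H$ with abelian identity component has positive codimension. Then $L^2(G)^H$ is infinite-dimensional, and Theorem~\ref{thm: linear} gives $L^2(G)/G\cong\ell^2$. If $G$ is a torus, the second half of the proof of Theorem~\ref{thm: metrics} applies, with $V_R$ a space of trigonometric polynomials. So $L^2(G)/G$ is homeomorphic to $\ell^2$ if and only if $G$ is nonabelian.
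\end{ex}

\begin{ex}[$M=S^2$]
For a metric $g$ on $S^2$, choose a conformal diffeomorphism $f$ from $(S^2,g)$ to the boundary of hyperbolic $3$-space. The choice can be made continuously in $g$ \cite{EE}. The image under $f$ of the normalized area measure of $g$ has a conformal barycenter in hyperbolic space, which depends continuously and M\"obius-equivariantly on the measure \cite{DE}. Let $\bar g$ be the pullback under $f$ of the round visual metric at this point.

The metric $\bar g$ has curvature one and is independent of $f$. So $g\mapsto\bar g$ is continuous and commutes with diffeomorphisms, and the homotopy $(1-t)g+t\bar g$ induces a contraction of $\Mod(S^2)$. By Theorem~\ref{thm: metrics INTRO} and (M4),
\[
\Mod(S^2)\cong\ell^2.
\]
In particular, some homeomorphism of $\Mod(S^2)$ carries the round sphere to any other given point. On the $2$-torus, no homeomorphism of the moduli space carries a flat metric to a metric that is not flat.
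\end{ex}

\end{document}
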